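\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}{\mathsf{n}}
\newcommand{\mk}{\mathsf{s}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\title[Tilings as an obstruction to periodic homogenization]{Tilings as an obstruction to the periodic homogenization of polyconvex supremal and integral functionals}
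\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that vectorial supremal functionals with periodically oscillating supremands need not $\Gamma$-converge as the period tends to zero. This answers the homogenization problem for this class in the negative. The counterexample concerns maps from the plane to the plane, and its supremand is continuous, coercive, of linear growth, and has a polyconvex square. The same phenomenon occurs for integral functionals with continuous polyconvex integrands of $(p,q)$-growth whenever $p>1$ and $q>2p$; here, even the minimal values of a fixed Dirichlet problem with a smooth load fail to converge. In both settings, non-periodic microstructures can moreover have arbitrarily smaller energy than all periodic ones. These results follow from a realization theorem, which turns the matching rules of an arbitrary finite set of tiles into a constraint imposed by a periodic polyconvex energy. Its proof rests on a rigidity property of complex multiples of a folded, possibly singular, profile.
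\end{abstract}

\maketitle

\section{Introduction}

The purpose of homogenization is to replace a finely mixed periodic medium by an effective one that no longer depends on the size of the period. For variational models, this amounts to proving that the energies $\Gamma$-converge as the period $\eps$ tends to zero, and to identifying the limit. The classical theory deals with integral functionals
\begin{equation}\label{E}
E_\eps(u)=\int_\Omega W\Bigl(\frac x\eps,Du(x)\Bigr)\,dx,\qquad u\in W^{1,p}(\Omega;\R^m),
\end{equation}
where $\Omega\subset\R^n$ is a bounded Lipschitz domain and $W$ is periodic in its first variable with
\begin{equation}\label{pq}
c|F|^p\le W(y,F)\le C(1+|F|^q).
\end{equation}
If $p=q>1$, the $\Gamma$-limit always exists. Its density is given by a minimum problem on one periodicity cell when $W(y,\cdot)$ is convex~\cite{Mar78}, and by the multi-cell formula of Braides and M\"uller in general~\cite{Bra85,Mul87}.

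Since many models violate the condition $p=q$, much work has gone into removing it. For convex integrands, we refer to~\cite{CDA02,Mul87,RS23}. Nonconvex integrands are treated in~\cite{BD98} for $q$ below the Sobolev exponent of $p$ under structural hypotheses, in~\cite{AHM11,DG16} when they are comparable with a convex function, and most recently in~\cite{APS26}, where the comparison function is of generalized Orlicz type and the gap between $p$ and $q$ is arbitrary. Without a convex comparison function, only partial results are available, see~\cite{RS24} and the discussion there. In particular, it has remained open whether polyconvexity, which makes the existence theory independent of upper bounds~\cite{Bal77}, can do the same for homogenization.

A parallel question arises for models governed by pointwise thresholds, such as dielectric breakdown~\cite{GNP01} and polycrystal plasticity~\cite{KL99}. These lead to supremal functionals
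\begin{equation}\label{J}
J_\eps(u)=\esssup_{x\in\Omega}f\Bigl(\frac x\eps,Du(x)\Bigr),\qquad u\in W^{1,\infty}(\Omega;\R^m),
\end{equation}
with a periodic supremand $f$ satisfying
\begin{equation}\label{lin}
c|F|\le f(y,F)\le C(1+|F|).
\end{equation}
Briani, Garroni and Prinari~\cite{BGP04} homogenized~\eqref{J} in the scalar case. For $m>1$, D'Elia, Eleuteri and Zappale~\cite{DEZ} derived a candidate for the limit by $L^r$-approximation, and proved $\Gamma$-convergence under assumptions that include the convexity of the sublevel sets of $f(y,\cdot)$. The genuinely vectorial case, that is, the $L^\infty$-counterpart of the Braides--M\"uller theorem, was left open.

In this paper, we answer both questions in the negative. The obstruction is not that the limit has an unexpected form: there may be no limit at all. Unless stated otherwise, $n=m=2$ and $\Omega=(-1,1)^2$.

\begin{theorem}[Non-convergence of supremal functionals]\label{thm:sup}
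There is a continuous function $f:\R^2\times\R^{2\times2}\to[0,\infty)$ that is $\Z^2$-periodic in the first variable, satisfies~\eqref{lin}, and has $f(y,\cdot)^2$ polyconvex for all $y$, such that $(J_\eps)_\eps$ does not $\Gamma$-converge as $\eps\to0$. Precisely, there are $v\in C^\infty(\overline\Omega;\R^2)$ and null sequences $(\eps_k)_k$, $(\eps_k')_k$ with
\[
\Gamma\text{-}\limsup_{k\to\infty}J_{\eps_k}(v)<\Gamma\text{-}\liminf_{k\to\infty}J_{\eps_k'}(v).
\]
This holds in each $L^r$-topology with $1\le r\le\infty$, and also if $J_\eps$ is restricted to $v+W_0^{1,\infty}(\Omega;\R^2)$.
\end{theorem}

Note that for every finite $r\ge2$, the power $f^r$ is polyconvex with standard $r$-growth. The associated integrals are therefore weakly lower semicontinuous and can be homogenized, and each $J_\eps$ is weakly$^*$ lower semicontinuous. The failure appears only at $r=\infty$.

Our second result shows that a finite gap between the exponents in~\eqref{pq} can have the same effect, no matter how large $p$ is.

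\begin{theorem}[Non-convergence of integral functionals]\label{thm:int}
Let $p>1$ and $q>2p$. There is a continuous function $W:\R^2\times\R^{2\times2}\to[0,\infty)$, $\Z^2$-periodic in the first variable, polyconvex in the second, and satisfying~\eqref{pq}, such that $(E_\eps)_\eps$ does not $\Gamma$-converge in any $L^r$-topology as $\eps\to0$. Moreover, there is a load $H\in C_c^\infty(\Omega;\R^2)$ with zero mean for which
\begin{equation}\label{minval}
\mathfrak m_\eps=\inf_{u\in\mathcal U}\Bigl\{E_\eps(u)-\int_\Omega H\cdot u\,dx\Bigr\}
\end{equation}
is bounded but has no limit as $\eps\to0$, both for $\mathcal U=W_0^{1,p}(\Omega;\R^2)$ and for $\mathcal U=W^{1,p}(\Omega;\R^2)$.
\end{theorem}

The value $2p$ is the planar case of the exponent $np/(n-1)$ known from relaxation below the growth exponent~\cite{FM97}; we do not address the range $p<q\le2p$. The integrands we construct are finite and are not frame-indifferent, so Theorem~\ref{thm:int} makes no assertion about the specific stored energies of nonlinear elasticity.

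Finally, we turn to the periodic multi-cell formulas
\begin{align*}
f_{\rm per}(F)&=\inf_{k\in\N}\ \inf_{\varphi}\ \esssup_{y\in(0,k)^2}f(y,F+D\varphi(y)),\\
W_{\rm per}(F)&=\inf_{k\in\N}\ \inf_{\varphi}\ \frac1{k^2}\int_{(0,k)^2}W(y,F+D\varphi)\,dy,
\end{align*}
where $\varphi$ runs through the $k\Z^2$-periodic maps of class $W^{1,\infty}$ and $W^{1,p}_{\rm loc}$, respectively. Replacing periodicity by zero boundary values can only increase these quantities.

\begin{theorem}[Non-periodic microstructures]\label{thm:cell}
Let $\eta\in(0,1)$, $p>1$ and $q>2p$. There are $f$ and $W$ with the continuity, periodicity, convexity and growth properties listed in Theorems~\ref{thm:sup} and~\ref{thm:int} such that $f_{\rm per}\ge1-\eta$ and $W_{\rm per}\ge1-\eta$ on $\R^{2\times2}$, whereas
\[
\Gamma\text{-}\limsup_{\eps\to0}J_\eps(0)\le\eta\qquad\text{and}\qquad\Gamma\text{-}\limsup_{\eps\to0}E_\eps(0)\le\eta|\Omega|.
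\]
\end{theorem}

All three statements are consequences of a realization result, Theorem~\ref{thm:real}. Given finitely many tiles with matching rules, and a convex energy for each tile, it provides a periodic polyconvex integrand under which every competitor determines a tile in each cell. The cell then responds essentially with the energy of that tile, and the matching rules hold without exception. The last point is essential. Under standard growth, a rule can be broken along a curve of cells at negligible cost, which is what allows one to glue microstructures. Once the rules are exact, we may use tiles that assemble only into squares whose side is a power of a fixed prime $B$. Whether a macroscopic square of a given size can form then depends on $\log_B\eps$ modulo $1$.

Tiling rules have long been used in lattice models, for instance to produce non-periodic ground states~\cite{Rad85}, Gibbs states without a zero-temperature limit~\cite{CH10}, and ground states that change with the size of the system~\cite{BCLPW18}. We borrow this general idea. The task here is to impose such rules on the gradient of a planar map by means of a finite polyconvex density. To this end, we force $Du$ to be close to $a\,Dg$, where $g$ is a fixed oscillating profile and the complex amplitude $a$ lies in a finite set depending on the position. A rigidity argument related to the incompatibility results of~\cite{BJ15,Sve93} shows that the amplitude cannot jump, and so it can carry a symbol from one cell to the next. In the integral case, $Dg$ blows up along a grid, which makes the cost of a jump infinite. Forcing singularities through a gap in the growth exponents is familiar from examples of the Lavrentiev phenomenon such as~\cite{FMM04}. Table~\ref{tab} places the results in context.

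\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & \textbf{Hypothesis} & \textbf{Existence of the $\Gamma$-limit}\\
\hline\hline
integral & standard growth & Yes \cite{Bra85,Mul87}\\
 & convex growth & Yes$^\dagger$ \cite{AHM11,APS26,DG16}\\
 & polyconvex, $q>2p$ & No, Theorem~\ref{thm:int}\\
\hline
supremal & convex sublevel sets & Yes$^\dagger$ \cite{BGP04,DEZ}\\
 & $f^2$ polyconvex & No, Theorem~\ref{thm:sup}\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Periodic homogenization of integral and supremal functionals. Entries with $\dagger$ are subject to the further assumptions of the cited works.}\label{tab}
\end{table}

The article is structured as follows. Section~\ref{sec:prelim} collects notation, some variational tools, and the two sets of tiles that we need. In Section~\ref{sec:profile}, we construct the profile $g$ and prove its rigidity. Section~\ref{sec:real} contains the realization theorem, from which the main results are deduced in Section~\ref{sec:proofs}. Two elementary lemmas are postponed to the appendix.

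\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $Y=(-\frac12,\frac12)^2$. By a square we mean a set $Q(y,r)=y+rY$, and periodic means $\Z^2$-periodic. For $y\in\R^2$, let $d(y)$ be the smaller and $d^+(y)$ the larger of the numbers $\dist(y_1,\Z)$ and $\dist(y_2,\Z)$. Thus, $d$ is the distance from the grid
\[
\Sigma=(\Z\times\R)\cup(\R\times\Z),
\]
whose lines join the centers of the cells $z+Y$, $z\in\Z^2$.

We identify $\R^2$ with $\C$ and write $F\in\R^{2\times2}$ as $F\xi=F_+\xi+F_-\bar\xi$ with $F_\pm\in\C$. Then $\det F=|F_+|^2-|F_-|^2$. We use the norm $|F|^2=|F_+|^2+|F_-|^2$, which satisfies $|FG|\le\sqrt2|F||G|$. A number $a\in\C$ is identified with the conformal matrix $\xi\mapsto a\xi$, and $\mathbb D$ is the closed unit disk. The letters $c$ and $C$ stand for positive constants that may change from line to line.

\subsection{Variational tools}
For functionals $I_k$ and a given notion of convergence, we set
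\[
\Gamma\text{-}\liminf_{k\to\infty}I_k(v)=\inf\bigl\{\liminf_{k\to\infty}I_k(u_k):u_k\to v\bigr\},
\]
and define the upper $\Gamma$-limit in the same way with $\limsup$. A family $(I_\eps)_\eps$ $\Gamma$-converges if these two quantities agree along every null sequence and do not depend on the sequence, see~\cite{DM93}.

A function on $\R^{2\times2}$ is polyconvex if it is a convex function of $(F,\det F)$. This property is preserved under sums, suprema, and substitutions $F\mapsto FA+A'$. We need the following special case of the lower semicontinuity theorem of Acerbi and Fusco~\cite{AF84}.

\begin{proposition}\label{prop:AF}
Let $U\subset\R^2$ be bounded and open, and let $V:U\times\R^{2\times2}\to\R$ be continuous and polyconvex in the second variable with $0\le V(y,F)\le C(1+|F|^2)$. Then $u\mapsto\int_UV(y,Du)\,dy$ is sequentially weakly lower semicontinuous on $W^{1,2}(U;\R^2)$.
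\end{proposition}

The squared distance from a set of conformal matrices is comparable with a polyconvex function. Results of this type are due to Zhang~\cite{Zha99}; the following explicit version is convenient for us.

\begin{lemma}\label{lem:P}
For a nonempty compact set $K\subset\C$ and $X\in\R^{2\times2}$, let
\[
P_K(X)=\sup_{a\in\C}\bigl\{\dist^2(a,K)-2\det(X-a)\bigr\}.
\]
Then $P_K$ is polyconvex, $P_K(X)$ is continuous in $(K,X)$ with respect to the Hausdorff distance, and
\begin{equation}\label{Pbounds}
\dist^2(X,K)\le P_K(X)\le2\dist^2(X,K).
\end{equation}
\end{lemma}

\begin{proof}
The expression in braces is affine in $(X,\det X)$ and equals $\dist^2(a,K)-2|X_+-a|^2+2|X_-|^2$. The choice $a=X_+$ gives the lower bound. The upper bound follows from $\dist^2(a,K)\le2\dist^2(X_+,K)+2|X_+-a|^2$. For bounded $K$ and $X$, the supremum can be restricted to a bounded set of $a$, which yields the continuity.
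\end{proof}

\subsection{Tiling systems}

\begin{definition}[Tiling system]
A tiling system consists of a finite set $\Acal$ of at least two symbols, one of which is the blank symbol $0$, and of two relations $R_1,R_2\subset\Acal\times\Acal$. We require that each $R_i$ contains $(0,0)$ and that both of its projections equal $\Acal$. A tiling of $Z\subset\Z^2$ is a map $\omega:Z\to\Acal$ such that $(\omega(z),\omega(z+e_i))\in R_i$ whenever $z,z+e_i\in Z$.
\end{definition}

\begin{example}[An aperiodic system]\label{ex:aper}
By Berger's theorem~\cite{Ber66}, there is a finite set of unit squares with colored edges whose translates can tile the plane with matching colors, but never in a $k\Z^2$-periodic way for any $k\in\N$. Discard the tiles that occur in no tiling of the plane, and add a blank symbol that matches only itself. In the resulting system, $\Z^2$ has a tiling without blanks, and every $k\Z^2$-periodic tiling is identically blank.
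\end{example}

It is well known that local rules can enforce side lengths of exponential form, cf.~\cite{GR97}. We use Pascal's triangle modulo a prime for this purpose.

\begin{example}[The Pascal system]\label{ex:pascal}
Let $B$ be a prime. For $k\in\N$, color $\Z^2$ as follows. A site $(i,j)\in\{0,\dots,B^k-1\}^2$ carries the value $\binom{i+j}{i}\bmod B$, and it is in addition \emph{marked} if $i>j$. All other sites are \emph{empty}. Let $\Acal$ be the set of $3\times3$ blocks occurring in these colorings, with $0$ the empty block. Let $R_i$ consist of all pairs of blocks that are centered at $z$ and $z+e_i$ in one of them. Reading off blocks in the $k$th coloring defines a tiling $\omega_k$ of $\Z^2$.

For $\sigma\in\Acal$, we set $\nb(\sigma)=1$ if the center of $\sigma$ is nonempty and $\mk(\sigma)=1$ if it is marked; otherwise, these numbers are zero. Given any tiling $\omega$, we assign to a site $z$ the color of the center of $\omega(z)$.
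\end{example}

\begin{lemma}\label{lem:pascal}
Let $\omega$ be a tiling of a finite rectangle $Z\subset\Z^2$ in the Pascal system. Then every component of the set of nonempty sites, with respect to horizontal and vertical adjacency, is a rectangle. If it avoids the outermost rows and columns of $Z$, it consists of $B^l\times B^l$ sites for some $l\ge0$, and at most half of them are marked.
\end{lemma}

\begin{proof}
The numbers $\binom{i+j}{i}$, $i\ge0$, are the coefficients of the power series $(1-\xi)^{-j-1}$, and $(1-\xi)^{B^k}=1-\xi^{B^k}$ modulo $B$. Hence, the colorings of Example~\ref{ex:pascal} obey the following rules, of which the last three refer to a nonempty site.
\begin{itemize}
\item[(R1)] No $2\times2$ block has exactly three nonempty sites.
\item[(R2)] The value is $1$ if the left or the lower neighbor is empty. Otherwise, it is the sum of their values.
\item[(R3)] The value is $0$ if the upper neighbor is empty and the left one is not, and also if the right neighbor is empty and the lower one is not.
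\item[(R4)] The site is unmarked if its left neighbor is empty, and marked if the lower neighbor is empty and the left one is not. Otherwise, it is marked exactly if its lower left neighbor is.
\end{itemize}
Adjacent blocks of $\omega$ agree where they overlap, so $\omega(z)$ displays the colors of all neighbors of $z$ in $Z$, including the diagonal ones. The rules are therefore valid for $\omega$ whenever the sites involved lie in $Z$.

Take a maximal rectangle inside a component. If a further nonempty site were adjacent to one of its sides, (R1) would extend the rectangle by a full row or column. Thus, the component is a rectangle, say with $n_1$ columns and $n_2$ rows.

Suppose that it avoids the outermost rows and columns of $Z$, and let $(i,j)$ be coordinates relative to its lower left corner. By (R2), the values are $\binom{i+j}{i}$. Applying (R3) to the top row gives $(1-\xi)^{n_2}\equiv1$ modulo $B$ and $\xi^{n_1}$. Write $n_2=B^l\nu$ with $B\nmid\nu$. Since $(1-\xi)^{n_2}=1-\nu\xi^{B^l}+\dots$, we infer $n_1\le B^l\le n_2$. By symmetry, $n_2\le n_1$, and so $n_1=n_2=B^l$. Finally, (R4) shows that the marked sites are those with $i>j$.
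\end{proof}

\section{A rigid oscillating profile}\label{sec:profile}

Throughout this section, $\alpha\in[0,1)$, $T\ge1$, and $N\ge4$ is an integer. We introduce the periodic weight
\[
\mu(y)=\max\{1,(Nd(y))^{-\alpha}\},
\]
with $\mu\equiv1$ for $\alpha=0$. Our aim is to construct a map whose gradient has both singular values comparable with $T\mu$, and whose complex multiples cannot be joined to each other.

\subsection{Construction of the profile}
If $\alpha>0$, fix an even integer $b$ with $b^\alpha\ge3$, and consider for $s\in\R$ and $t\ge0$ the series of Takagi type
\begin{align*}
g_1(s,t)&=\dist(s,\Z)+\sum_{k\ge1}b^{\alpha k}\min\bigl\{\dist(s,b^{-k}\Z),(b^{-k}-t)^+\bigr\},\\
g_2(t)&=\dist(t,\Z)+\sum_{k\ge1}b^{\alpha k}\min\{t,b^{-k}\}.
\end{align*}
If $\alpha=0$, we omit the sums and set $b=2$. The series converge uniformly, so that
\[
g(y)=\frac TN\Bigl(g_1\bigl(Nd^+(y),Nd(y)\bigr)+i\,g_2\bigl(Nd(y)\bigr)\Bigr)
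\]
defines a continuous periodic map. We write $G=Dg$.

\begin{lemma}\label{lem:g}
There is a constant $C_0$, depending only on $\alpha$ and $b$, with these properties:
\begin{itemize}
\item[$(i)$] $|g|\le C_0T/N$, $|G|\le C_0T\mu$ and $|G^{-1}|\le C_0/(T\mu)$ almost everywhere;
\item[$(ii)$] for $0<r\le1/N$, there is $r'\ge r/C_0$ such that $g$ is affine on each of the pieces into which the lines $y_1,\,y_2,\,y_1\pm y_2\in r'\Z$ cut the set $\{d>r\}$;
\item[$(iii)$] on every segment $I$ of length $r\le1/N$, one has $\osc_Ig\le C_0Tr(Nr)^{-\alpha}$, and if $I\subset\Sigma$, also $\osc_Ig\ge C_0^{-1}Tr(Nr)^{-\alpha}$.
\end{itemize}
In particular, $g\in W^{1,p}_{\rm loc}(\R^2;\R^2)$ if $\alpha p<1$, and $\int_YG\,dy=0$.
\end{lemma}

\begin{proof}
For $\alpha=0$, the map $g/T$ is a composition of folds along lines as in $(ii)$ with $r'=1/(2N)$, and the claims are immediate. Let $\alpha>0$, and note that
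\begin{equation}\label{lac}
\sum_{0\le l<k}b^{\alpha l}\le\tfrac12b^{\alpha k}.
\end{equation}

$(i)$ Given $t>0$, let $k$ be the largest positive integer with $t<b^{-k}$, or $k=0$ if there is none. Then $b^{\alpha k}$ is comparable with $\max\{1,t^{-\alpha}\}$, and for almost every $(s,t)$, the terms with index above $k$ are locally constant. Hence, all partial derivatives of $g_1$ and $g_2$ are bounded by $Cb^{\alpha k}$, and $|g_2'|\ge b^{\alpha k}$. For $1\le l<k$, we have $t\le b^{-l}/2$, so the $l$th term of $g_1$ equals $b^{\alpha l}\dist(s,b^{-l}\Z)$. Consequently, $\partial_sg_1=\sum_{l=0}^k\epsilon_lb^{\alpha l}$ with $\epsilon_l=\pm1$, except that $\epsilon_k$ may vanish if $k\ge1$. By~\eqref{lac}, $|\partial_sg_1|\ge\frac12b^{\alpha(k-1)}$. The gradient of $(g_1,g_2)$ is triangular and $y\mapsto(d^+(y),d(y))$ is piecewise isometric, which proves the bounds on $G$ and $G^{-1}$. The bound on $g$ is clear.

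$(ii)$ Let $k\ge0$ be minimal with $b^{-k}\le Nr$. For $t>Nr$, only terms with index at most $k$ are nonconstant, and they are affine off the lines $s,\,t,\,s\pm t\in\frac12b^{-k}\Z$. We can thus take $r'=b^{-k}/(2N)$; the corresponding lines include those along which $(d^+,d)$ folds.

$(iii)$ The $k$th terms are bounded by $b^{(\alpha-1)k}$ and have Lipschitz constants at most $Cb^{\alpha k}$. The upper bound follows from $\sum_k\min\{b^{\alpha k}Nr,b^{(\alpha-1)k}\}\le C(Nr)^{1-\alpha}$. For the lower bound, we may assume that $I$ is horizontal, so that $g(y)=\frac TNg_1(Ny_1,0)$ on $I$. Let $k\ge0$ be minimal with $2b^{-k-1}\le Nr$. Any interval of length $Nr$ contains one of the form $[jb^{-k-1},(j+1)b^{-k-1}]$ with $j\in\Z$. The terms of $g_1(\cdot,0)$ with index at most $k$ are affine on it, because $b$ is even, and the others vanish at its endpoints. By~\eqref{lac}, the increment is at least $\frac12b^{\alpha k}b^{-k-1}\ge c(Nr)^{1-\alpha}$ in modulus.
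\end{proof}

\subsection{Rigidity of the amplitude}
For a square $Q$, we denote weighted averages by $\langle\phi\rangle_Q=\int_Q\phi\mu\,dy/\int_Q\mu\,dy$.

\begin{definition}[Amplitude]
For $u\in W^{1,1}(Q;\R^2)$, let $X_u=Du\,G^{-1}$. The amplitude of $u$ on $Q$ is the complex number $a_u(Q)=\langle(X_u)_+\rangle_Q$.
\end{definition}

Since $\mu G^{-1}$ is bounded, $a_u(Q)$ depends continuously on the center and side length of $Q$, and it is continuous under weak convergence of $u$.

\begin{proposition}\label{prop:rigid}
For $L\in\N$ and $\beta>0$, there is $\delta_*>0$, independent of $N$ and $T$, with the following property. If $Q$ is a square of side at most $1/N$, $u\in W^{1,1}(Q;\R^2)$, and $K\subset\mathbb D$ is a nonempty set of at most $L$ points, then
\[
\bigl\langle\dist^2(X_u,K)\bigr\rangle_Q\le16\delta_*^2\qquad\text{implies}\qquad\dist(a_u(Q),K)\le\beta.
\]
\end{proposition}

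\begin{proof}
Dividing $u$ by $T$, we may take $T=1$. If the claim fails, there are $N_j$, $Q_j=Q(y_j,r_j)$, $K_j$ and maps on $Q_j$ for which the averages on the left tend to zero while the amplitudes stay at distance more than $\beta$ from $K_j$. We pass to subsequences without relabeling, and assume in particular that $K_j$ converges to a finite set $K$.

\medskip\noindent\textit{Step 1: Rescaling.}
Let $\bar\mu_j$ be the mean of the weight over $Q_j$. We transfer the weight, the profile and the competitor to $Y$ via $y\mapsto y_j+r_jy$, dividing the first by $\bar\mu_j$ and the other two by $r_j\bar\mu_j$. After subtracting mean values from the latter, we obtain $\mu_j$, $g^j$ and $u^j$. With $X_j=Du^j(Dg^j)^{-1}$,
\begin{equation}\label{small}
\int_Y\mu_j\,dy=1\qquad\text{and}\qquad\int_Y\dist^2(X_j,K)\,\mu_j\,dy\to0,
\end{equation}
and the amplitudes are given by $\int_Y(X_j)_+\mu_j\,dy$.

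Let $\Sigma_j$ be the rescaled grid and $d_j=\dist(\cdot,\Sigma_j)$. The definition of the weight implies $\mu_j(y)\le(1+\sqrt2/d_j(y))^\alpha\mu_j(y')$ for $y,y'\in Y$. Integrating in either variable yields
\[
c\le\mu_j\le C(1+d_j^{-\alpha}).
\]
Thus, $(\mu_j)_j$ is bounded in $L^s(Y)$ for some $s>1$. By Lemma~\ref{lem:g}\,$(i)$, we have $|Dg^j|\le C\mu_j$ and $|(Dg^j)^{-1}|\le C$. Together with~\eqref{small}, this shows that $(Du^j)_j$ is equi-integrable. We may therefore assume that $g^j\rightharpoonup g^\infty$ and $u^j\rightharpoonup u^\infty$ in $W^{1,1}(Y;\R^2)$. The set $\Sigma_j\cap Y$ consists of at most one horizontal and one vertical segment, and we may assume that these converge. Their limit $\Sigma_\infty$, which is possibly empty, divides $Y$ into at most four rectangles.

\medskip\noindent\textit{Step 2: The limit away from the grid.}
Let $U$ be an open rectangle compactly contained in $Y\setminus\Sigma_\infty$. As $d_j$ is bounded from below on $U$, Lemma~\ref{lem:g}\,$(ii)$ shows that $g^j$ is affine on the pieces cut out of $U$ by a bounded number of lines. Along a subsequence, these lines converge and divide $U$ into finitely many convex polygons. On each compact subset of such a polygon, $Dg^j$ is eventually a constant matrix $G_j$, and $G_j\to G_\infty$ with $G_\infty$ invertible.

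Locally, the maps $\phi_j=u^j\circ G_j^{-1}$ satisfy $D\phi_j=X_j\circ G_j^{-1}$. By~\eqref{small}, they are bounded in $W^{1,2}$ and $\bar\partial\phi_j\to0$ in $L^2$. Their weak limit $\phi$ is therefore holomorphic. Applying the identity $\|\partial\psi\|_{L^2}=\|\bar\partial\psi\|_{L^2}$ to products $\psi$ of $\phi_j-\phi$ with cut-off functions, we see that $D\phi_j\to D\phi$ in $L^2_{\rm loc}$. Hence, $\phi'$ takes values in the finite set $K$ and is constant. On each polygon, we have thus found $a\in K$ such that $X_j\to a$ in measure and $Du^\infty=aG_\infty$.

If two polygons with data $(a,G_\infty)$ and $(a',G'_\infty)$ share an edge with direction $\tau$, then $G_\infty\tau=G'_\infty\tau\ne0$ and $aG_\infty\tau=a'G'_\infty\tau$, so that $a=a'$. Exhausting $Y\setminus\Sigma_\infty$ and taking a diagonal sequence, we obtain on each of its components a single $a\in K$ such that $X_j\to a$ in measure and $u^\infty-ag^\infty$ is constant.

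\medskip\noindent\textit{Step 3: Crossing the grid.}
Suppose that $\Sigma_\infty$ meets $Y$. Then $Q_j$ meets $\Sigma$ for large $j$, and $\bar\mu_j$ is comparable with $(N_jr_j)^{-\alpha}$. By the first part of Lemma~\ref{lem:g}\,$(iii)$, the maps $g^j$ are equicontinuous and thus converge uniformly. By the second part, $g^\infty$ is not constant on any nondegenerate segment in $\Sigma_\infty\cap Y$. If two components with constants $a$ and $a'$ share a side, the two traces of $u^\infty$ agree there. Hence, $(a-a')g^\infty$ is constant on that side, which forces $a=a'$.

In all cases, $X_j$ converges in measure on $Y$ to a constant $a\in K$. In view of~\eqref{small} and the equi-integrability of $(\mu_j)_j$, the amplitudes converge to $a$. This is the desired contradiction.
\end{proof}

\section{Realization of tiling systems by polyconvex energies}\label{sec:real}

We treat two cases simultaneously, the first intended for integral and the second for supremal functionals:
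\[
\text{(I)}\quad p>1\text{ and }q>2p,\qquad\qquad\text{(S)}\quad p=q=2.
\]
Given an integrand $W$, a map $u\in W^{1,p}(Y;\R^2)$ is called \emph{admissible} if $\int_YW(y,Du)\,dy$ is finite in case (I), and if this integral is at most $1$ in case (S).

\begin{theorem}[Realization]\label{thm:real}
Let $(\Acal,R_1,R_2)$ be a tiling system, let $\psi_\sigma:\R^{2\times2}\to[0,\infty)$ be convex and Lipschitz for $\sigma\in\Acal$, and let $\eta\in(0,1)$ and $R>0$. In either case {\rm(I)} or {\rm(S)}, there is a continuous function $W$ with~\eqref{pq}, periodic in the first and polyconvex in the second variable, and there is for every admissible $u$ a symbol $\sigma(u)\in\Acal$ depending only on $Du$, such that the following holds.
\begin{itemize}
\item[$(i)$] Every admissible $u$ satisfies
\[
\int_YW(y,Du)\,dy\ge\psi_{\sigma(u)}\Bigl(\int_YDu\,dy\Bigr)-\eta.
\]
\item[$(ii)$] If $u$ is of class $W^{1,p}$ on the open rectangle formed by $Y$ and $e_i+Y$, and if $u$ and $u(e_i+\cdot)$ are admissible on $Y$, then $\bigl(\sigma(u),\sigma(u(e_i+\cdot))\bigr)\in R_i$.
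\item[$(iii)$] There is a periodic function $h\ge0$ with $\int_Yh\,dy=1$ and, for every tiling $\omega$ of $\Z^2$, a bounded map $w_\omega\in W^{1,p}_{\rm loc}(\R^2;\R^2)$ such that
\[
W(y,F+Dw_\omega(y))\le\psi_{\omega(z)}(F)+\eta h(y)
\]
for all $z\in\Z^2$, almost every $y\in z+Y$, and all $|F|\le R$. The map $w_\omega$ vanishes on $z+Y$ if $\omega$ is blank at $z$ and its eight neighbors. In case {\rm(S)}, $h\equiv1$ and $w_\omega$ is Lipschitz.
\end{itemize}
\end{theorem}

\subsection{Encoding the matching rules}\label{subsec:enc}
Choose distinct numbers $a_\sigma\in[0,\frac12]$ for $\sigma\in\Acal$ and distinct numbers $c_{\sigma\tau}\in[0,1]$ for $(\sigma,\tau)\in\Acal\times\Acal$, with $a_0=c_{00}=0$. Let $\rho=\min_{\sigma\ne\tau}|a_\sigma-a_\tau|$. The paths
\[
\gamma_{\sigma\tau}(t)=(1-t)a_\sigma+ta_\tau+i\,t(1-t)c_{\sigma\tau},\qquad t\in[0,1],
\]
are $2$-Lipschitz, lie in $\mathbb D$, and occupy distinct points at every time $t\in(0,1)$. We set
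\[
K_0=\{a_\sigma:\sigma\in\Acal\}\qquad\text{and}\qquad K_i(t)=\{\gamma_{\sigma\tau}(t):(\sigma,\tau)\in R_i\}\quad\text{for }i=1,2.
\]
Then $K_i(0)=K_i(1)=K_0$. By Lemma~\ref{lem:wire}, there is $\beta\in(0,\rho/4)$ such that a continuous path following $K_i(t)$ within distance $\beta$ can lead from $a_\sigma$ to $a_\tau$ only if $(\sigma,\tau)\in R_i$.

For a width $\zeta\in(0,\frac14)$, let $\theta:[0,1]\to[0,1]$ be the continuous function that is $0$ on $[0,\frac12-\zeta]$, is $1$ on $[\frac12+\zeta,1]$, and is affine in between. For $y\in[0,1]^2$ and $t_i=\theta(y_i)$, we define
\[
K(y)=\begin{cases}
K_0&\text{if }t_1,t_2\in\{0,1\},\\
K_i(t_i)&\text{if only $t_i$ lies in }(0,1),\\
\mathbb D&\text{if }t_1,t_2\in(0,1),
\end{cases}
\]
and extend periodically. Note that $0\in K(y)$ for all $y$, and that $K(y)=K_0$ in the core $Y_\zeta=(1-2\zeta)Y$ of the cell. If $y_0\in\Sigma$ and $y\in Q(y_0,1/N)$, the third case does not occur, and the Hausdorff distance satisfies
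\begin{equation}\label{Kvar}
d_H(K(y),K(y_0))\le\frac1{N\zeta}.
\end{equation}

Every tiling $\omega$ of $\Z^2$ gives rise to a selection $a_\omega(y)\in K(y)$. For $y\in z+[0,1]^2$ and $t_i=\theta(y_i-z_i)$, let
\[
a_\omega(y)=\begin{cases}
\gamma_{\omega(z+t_2e_2)\,\omega(z+t_2e_2+e_1)}(t_1)&\text{if }t_2\in\{0,1\},\\
\gamma_{\omega(z+t_1e_1)\,\omega(z+t_1e_1+e_2)}(t_2)&\text{if }t_1\in\{0,1\}.
\end{cases}
\]
On the remaining square of side $2\zeta$, we take the extension that is positively $1$-homogeneous about its center. Then $a_\omega$ is Lipschitz with constant $C/\zeta$, it equals $a_{\omega(z)}$ on $z+Y_\zeta$, and it vanishes on $z+Y$ if $\omega$ is blank at $z$ and its neighbors.

\subsection{Construction of the energy}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
We first fix the parameters and define $W$, and then verify $(iii)$, $(ii)$ and $(i)$ in this order.

\medskip\noindent\textit{Step 1: Choice of parameters.}
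Take $\alpha\in(2/q,1/p)$ in case (I) and $\alpha=0$ in case (S), so that $\mu\in L^p(Y)$. By Lemma~\ref{lem:g}\,$(i)$ and the linear growth of $\psi_\sigma$, there are $C_1,C_2$, independent of $T$ and $N$, such that
\begin{equation}\label{C12}
|XG|\le C_1T\mu\quad\text{if }|X|\le3,\qquad\text{and}\qquad\psi_\sigma(F)\le C_2T\quad\text{if }|F|\le C_1T.
\end{equation}
Set $\lambda=2C_2/\rho^2$, and let $\delta_*$ be given by Proposition~\ref{prop:rigid} for $\beta$ and $L=(\#\Acal)^2$. We choose $\delta\le\min\{\delta_*,\rho/8\}$ so small that, with $T=\delta^{-3/2}$,
\begin{equation}\label{delta}
4\lambda T\delta^2\le\frac\eta4\qquad\text{and}\qquad\frac{\sqrt2C_0R}{T}\le\frac\delta2.
\end{equation}
Let $O$ be the periodic extension of $Y_\zeta\cap\{d>1/N\}$. Then $\mu=1$ on $O$ and $\int_{Y\setminus O}\mu\,dy\le C(\zeta+1/N)$. Let $C_\psi$ be a common Lipschitz constant of the functions $\psi_\sigma$. Taking first $\zeta$ small and then $N$ large, we achieve
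\begin{equation}\label{zetaN}
C_\psi C_1T\int_{Y\setminus O}\mu\,dy\le\frac\eta4,\qquad\frac1{N\zeta}\le\delta,\qquad\bigl|(g\,Da_\omega)G^{-1}\bigr|\le\frac C{N\zeta}\le\frac\delta2
\end{equation}
for all tilings $\omega$. Finally, define $c_0>0$ by $c_0(C_1T)^p\int_Y\mu^p\,dy=\eta/2$. Since $p>1$, there is $\Lambda\ge1$ such that
\begin{equation}\label{Lambda}
\psi_\sigma(F)\le e\qquad\text{whenever }\sigma\in\Acal,\ e\ge\Lambda\text{ and }c_0|F|^p\le e.
\end{equation}

\medskip\noindent\textit{Step 2: Definition of $W$.}
With the abbreviation $X=FG(y)^{-1}$, let
\begin{align*}
\Pi_1(y,F)&=\bigl(P_{K(y)}(X)-2\delta^2\bigr)^+,\qquad\qquad\Pi_2(y,F)=\Bigl(\frac{|F|^2}{(C_1T\mu(y))^2}-1\Bigr)^+,\\
V(y,F)&=\mathbf 1_O(y)\max_{\sigma\in\Acal}\bigl(\psi_\sigma(F-a_\sigma G(y))-\lambda T\det(X-a_\sigma)\bigr)^+.
\end{align*}
These functions are nonnegative, polyconvex in $F$, and of at most quadratic growth. The purpose of $V$ is to select the energy of the current symbol, in the sense that
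\begin{equation}\label{switch}
\bigl|V(y,F)-\psi_\sigma(F-a_\sigma G(y))\bigr|\le\frac\eta4\qquad\text{if }y\in O\text{ and }|X-a_\sigma|\le2\delta.
\end{equation}
Indeed, $\lambda T|\det(X-a_\sigma)|\le\eta/4$ by~\eqref{delta}. For $\tau\ne\sigma$, we have $\det(X-a_\tau)\ge(\rho-2\delta)^2-4\delta^2\ge\rho^2/2$, while $\psi_\tau((X-a_\tau)G)\le C_2T$ by~\eqref{C12}. The terms with $\tau\ne\sigma$ therefore vanish.

Let $U$ be the set of points off $\Sigma$ near which $G$ and $\mathbf 1_O$ are constant and $K(\cdot)$ is continuous. It is open, periodic, and of full measure. For $M\ge1$, let $\chi_M$ be the cut-off function for $U$ from Lemma~\ref{lem:cut}; in case (S), we use the version that is continuous on $\R^2$. We define $\Pi=\chi_M\Pi_1+\Pi_2$ and
\begin{equation}\label{WM}
W_M(y,F)=c_0|F|^p+M\mu(y)^q\,\Pi(y,F)+\chi_M(y)V(y,F).
\end{equation}
Products with $\chi_M$ are zero outside $U$, and in case (I) we set $W_M(y,F)=c_0|F|^p$ for $y\in\Sigma$. We will show that $W=W_M$ has the required properties for all large $M$.

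Periodicity, polyconvexity and the lower bound in~\eqref{pq} are clear. As $0\in K(y)$, we have $P_{K(y)}(X)\le2|X|^2\le C|F|^2/\mu^2$. Hence, $\Pi\le C|F|^2/\mu^2$, and $\Pi$ vanishes unless $\mu(y)\le C|F|$. It follows that $\mu^q\Pi\le C|F|^q$, which gives the upper bound in~\eqref{pq}. In case (I), it also follows that $W_M=c_0|F|^p$ in a neighborhood of $\Sigma\times\R^{2\times2}$. At all other points, and everywhere in case (S), the continuity of $W_M$ results from that of $\chi_M$, because $\Pi_1$ and $V$ are locally bounded and are continuous for $y\in U$.

\medskip\noindent\textit{Step 3: Correctors.}
For a tiling $\omega$, set $w_\omega=a_\omega g$. If $|F|\le R$, then
\[
X=(F+Dw_\omega)G^{-1}=a_\omega+(F+g\,Da_\omega)G^{-1}
\]
satisfies $|X-a_\omega|\le\delta$ by~\eqref{delta} and~\eqref{zetaN}. In view of~\eqref{Pbounds} and~\eqref{C12}, both $\Pi_1$ and $\Pi_2$ vanish at $F+Dw_\omega$. On $O\cap(z+Y)$, we have $Dw_\omega=a_{\omega(z)}G$, so~\eqref{switch} applies. Altogether,
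\[
W_M(y,F+Dw_\omega)\le c_0(C_1T\mu)^p+\psi_{\omega(z)}(F)+\frac\eta4\qquad\text{a.e. in }z+Y.
\]
This proves $(iii)$ with $h=\frac12\bigl(1+\mu^p/\int_Y\mu^p\,dy\bigr)$.

\medskip\noindent\textit{Step 4: Symbols and matching rules.}
Let $Q=Q(y_0,r)$ with $y_0\in\Sigma$, where $0<r\le1/N$ in case (I) and $r=1/N$ in case (S). Let $e=\int_QW_M(y,Du)\,dy$. Where $\chi_M=1$, we use~\eqref{Pbounds}, and elsewhere $\dist^2(X,K(y))\le|X|^2\le C(1+\Pi_2)$. This gives
\[
\dist^2(X_u,K(y))\le2\delta^2+C\,\Pi(y,Du)+C\,\mathbf 1_{\{\chi_M<1\}}.
\]
Since $\mu\ge(Nr)^{-\alpha}\ge1$ on $Q$, the definition~\eqref{WM} and Lemma~\ref{lem:cut} imply
\[
\bigl\langle\Pi(\cdot,Du)\bigr\rangle_Q\le\frac{(Nr)^{\alpha q}}{r^2}\,\frac eM\qquad\text{and}\qquad\bigl\langle\mathbf 1_{\{\chi_M<1\}}\bigr\rangle_Q\le\frac1M.
\]
Therefore,
\[
\bigl\langle\dist^2(X_u,K(\cdot))\bigr\rangle_Q\le2\delta^2+\frac CM\bigl(N^2(Nr)^{\alpha q-2}e+1\bigr),
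\]
with $C$ independent of $M$. From now on, let $M\ge C(2\Lambda N^2+1)/\delta^2$. If $(Nr)^{\alpha q-2}e\le2\Lambda$, the right-hand side is at most $3\delta^2$. By~\eqref{Kvar} and~\eqref{zetaN}, we then have $\langle\dist^2(X_u,K(y_0))\rangle_Q\le16\delta^2$, and Proposition~\ref{prop:rigid} yields the implication
\begin{equation}\label{key}
(Nr)^{\alpha q-2}\int_QW_M(y,Du)\,dy\le2\Lambda\qquad\Longrightarrow\qquad\dist(a_u(Q),K(y_0))\le\beta.
\end{equation}

Let $u$ be admissible. In case (S), we define $\sigma(u)$ as the unique symbol with
\begin{equation}\label{symbol}
|a_u(Q(0,r))-a_{\sigma(u)}|\le\beta
\end{equation}
for $r=1/N$; it exists by~\eqref{key}. In case (I), we have $\alpha q>2$, so the hypothesis of~\eqref{key} holds for all sufficiently small $r$, however large the energy of $u$ may be. As the amplitude is continuous in $r$ and $\beta<\rho/4$, there is a unique symbol $\sigma(u)$ such that~\eqref{symbol} holds for all small $r$. For the same reason, in both cases,
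\begin{equation}\label{coarse}
\text{\eqref{symbol} holds for $r=1/N$ if $u$ is admissible and }\int_YW_M(y,Du)\,dy\le\Lambda.
\end{equation}

In the situation of $(ii)$, fix a sufficiently small $r$ in case (I), and $r=1/N$ in case (S). Then~\eqref{key} applies to all squares $Q(se_i,r)$ with $s\in[0,1]$. The continuous path $s\mapsto a_u(Q(se_i,r))$ stays within distance $\beta$ of $K(se_i)=K_i(\theta(s))$, and its endpoints determine the two symbols by~\eqref{symbol}. Hence, $(ii)$ follows from Lemma~\ref{lem:wire}.

\medskip\noindent\textit{Step 5: Lower bound in a cell.}
If $\int_YW_M(y,Du)\,dy\ge\Lambda$, then $(i)$ is a consequence of Jensen's inequality and~\eqref{Lambda}. Suppose that $(i)$ fails along a sequence $M\to\infty$. After passing to a subsequence, there are $\sigma\in\Acal$ and admissible maps $u_M$ with zero mean and symbol $\sigma$ such that
\begin{equation}\label{contra}
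e_M:=\int_YW_M(y,Du_M)\,dy\le\min\Bigl\{\Lambda,\ \psi_\sigma\Bigl(\int_YDu_M\,dy\Bigr)-\eta\Bigr\}
\end{equation}
and $u_M\rightharpoonup u$ in $W^{1,p}(Y;\R^2)$.

Let $U'$ be a finite union of squares compactly contained in $U\cap Y$. The term $\Pi_2$ in~\eqref{WM} bounds $(u_M)_M$ in $W^{1,2}(U';\R^2)$, and $\chi_M=1$ on $U'$ for large $M$. Proposition~\ref{prop:AF} gives
\[
\int_{U'}\Pi_1(y,Du)\,dy\le\lim_{M\to\infty}\frac\Lambda M=0\qquad\text{and}\qquad\int_{U'}V(y,Du)\,dy\le\liminf_{M\to\infty}e_M.
\]
Exhausting $U\cap Y$ and using~\eqref{Pbounds} and~\eqref{contra}, we obtain
\begin{equation}\label{limit}
\dist(X_u,K(\cdot))\le2\delta\ \text{ a.e. in }Y,\qquad\int_YV(y,Du)\,dy\le\psi_\sigma\Bigl(\int_YDu\,dy\Bigr)-\eta.
\end{equation}
Moreover, $|a_u(Q(0,1/N))-a_\sigma|\le\beta$ by~\eqref{coarse} and weak continuity.

By the first part of~\eqref{limit}, Proposition~\ref{prop:rigid} applies with $K=K_0$ to every square $Q\subset Y_\zeta$ of side at most $1/N$. These squares form a connected family that contains $Q(0,1/N)$, so $|a_u(Q)-a_\sigma|\le\beta$ for all of them. Lebesgue's differentiation theorem shows that $|(X_u)_+-a_\sigma|\le\beta$ almost everywhere in $Y_\zeta$. Since $2\delta+\beta<\rho$, it follows that $|X_u-a_\sigma|\le2\delta$ almost everywhere in $Y_\zeta$. In the rest of $Y$, we still have $|X_u-a_\sigma|\le3$. Now, $\int_YG\,dy=0$, Jensen's inequality, \eqref{C12}, \eqref{zetaN} and~\eqref{switch} lead to
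\begin{align*}
\psi_\sigma\Bigl(\int_YDu\,dy\Bigr)&\le\int_Y\psi_\sigma(Du-a_\sigma G)\,dy\\
&\le\int_{Y\cap O}\psi_\sigma(Du-a_\sigma G)\,dy+\psi_\sigma(0)|Y\setminus O|+\frac\eta4\\
&\le\int_YV(y,Du)\,dy+\psi_\sigma(0)|Y\setminus O|+\frac\eta2.
\end{align*}
We may assume that the Lipschitz bound $C_\psi$ in Step~1 was taken so large that $\psi_\sigma(0)\le C_\psi C_1$ for all $\sigma$. Then $\psi_\sigma(0)|Y\setminus O|\le\eta/4$ by~\eqref{zetaN}, and the last estimate contradicts~\eqref{limit}.
\end{proof}

\section{Failure of periodic homogenization}\label{sec:proofs}

For $\eps>0$, let $Z_\eps$ be the rectangle of all $z\in\Z^2$ with $\eps(z+Y)\subset\Omega$. Given $u\in W^{1,p}(\Omega;\R^2)$ and $z\in Z_\eps$, we write $u_z(y)=\eps^{-1}u(\eps(z+y))$, and $F_z$ for the mean of $Du$ over $\eps(z+Y)$. If $W$ is as in Theorem~\ref{thm:real} and all $u_z$ are admissible, then $\omega(z)=\sigma(u_z)$ is a tiling of $Z_\eps$, and
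\begin{equation}\label{sum}
\eps^2\sum_{z\in Z_\eps}\psi_{\omega(z)}(F_z)\le\int_\Omega W\Bigl(\frac x\eps,Du\Bigr)dx+4\eta.
\end{equation}

\subsection{Two sequences of scales}
We work with the Pascal system for a prime $B>10^4$, and set
\[
\kappa=\frac1{100},\qquad\ell=\frac1{200},\qquad\eta=\frac{\ell^2}{100},\qquad\eps_k=\ell B^{-k},\qquad\eps_k'=\ell B^{-k-\frac12}.
\]
Let $\Delta=\{x\in\R^2:0<x_2<x_1<\ell\}$, and fix $\varphi\in C_c^\infty(\Delta;[0,1])$ with $\int\varphi\,dx\ge0.45\,\ell^2$.

At scale $\eps_k$, the nonempty cells of the tiling $\omega_k$ from Example~\ref{ex:pascal} fill the square $(-\frac{\eps_k}2,\ell-\frac{\eps_k}2)^2$. For large $k$, its marked cells cover any given compact subset of $\Delta$ up to a null set. At scale $\eps_k'$, no tiling can mark most of $\Delta$ without occupying a much larger area.

\begin{lemma}\label{lem:scales}
If $k$ is large and $\eps=\eps_k'$, every tiling $\omega$ of $Z_\eps$ satisfies
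\[
\eps^2\sum_{z\in Z_\eps}\bigl(\varphi(\eps z)\,\mk(\omega(z))-\kappa\,\nb(\omega(z))\bigr)\le0.3\,\ell^2.
\]
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be the unions of the nonempty and of the marked cells $\eps(z+Y)$, respectively. The left-hand side is at most $|A'\cap\Delta|-\kappa|A|+C\eps$. By Lemma~\ref{lem:pascal}, $A$ is, up to a null set, a disjoint union of rectangles $S$. Those meeting $\Delta$ are of three kinds.

If $S$ reaches an outermost row or column of $Z_\eps$, one of its sides has length at least $\frac12$. As $\Delta\subset(0,\ell)^2$, this implies $|S\cap\Delta|\le2\ell|S|=\kappa|S|$. Otherwise, $S$ is a square of side $\ell B^{l-k-1/2}$, which is either at least $100\,\ell$ or at most $\ell/100$. In the first case, again $|S\cap\Delta|\le\kappa|S|$. The small squares lie in $\Delta+[-\frac\ell{100},\frac\ell{100}]^2$, a set of area less than $0.55\,\ell^2$, and at most half of each of them is marked. Summing up, $|A'\cap\Delta|\le\kappa|A|+0.275\,\ell^2$.
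\end{proof}

\subsection{Non-existence of the limits}
Choose $\varphi_1\in C_c^\infty(\Delta;[0,1])$ with $\varphi_1=1$ on $\supp\varphi$, and $\varphi_2\in C_c^\infty(\Omega;[0,1])$ with $\varphi_2=1$ near $[0,\ell]^2$ and $\int\varphi_2\,dx\le2\ell^2$. Define
\[
v_1(x)=\int_{x_1-\ell}^{x_1}\varphi_1(t,x_2)\,dt\qquad\text{and}\qquad v_2(x)=\int_{-1}^{x_2}\varphi_2(x_1,t)\,dt.
\]
Then $v_1\in C_c^\infty(\Omega)$, $\partial_1v_1\le\varphi_1$ with equality in $\Delta$, and $\partial_2v_2=\varphi_2$. We let $R=\max_{\overline\Omega}|D(v_1,v_2)|$.

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
Let $W$ be given by case (S) of Theorem~\ref{thm:real} for
\[
\psi_\sigma(F)=(F_{11}-\mk(\sigma))^++\kappa(\nb(\sigma)-F_{22})^+.
\]
Then $f=\sqrt W$ has the stated structural properties. We set $v=(v_1,v_2)$.

\medskip\noindent\textit{Step 1: Upper bound along $(\eps_k)_k$.}
The Lipschitz maps $u^k=v+\eps_kw_{\omega_k}(\cdot/\eps_k)$ converge uniformly to $v$ and agree with $v$ near $\partial\Omega$. For large $k$, we have $\psi_{\omega_k(z)}(Dv)=0$ on every set $\Omega\cap\eps_k(z+Y)$, because the marked cells cover $\supp\varphi_1$ and $\varphi_2=1$ on the nonempty ones. By Theorem~\ref{thm:real}\,$(iii)$,
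\[
J_{\eps_k}(u^k)\le\sqrt\eta=0.1\,\ell.
\]

\medskip\noindent\textit{Step 2: Lower bound along $(\eps_k')_k$.}
Let $\eps=\eps_k'$ with $k$ large, and let $J_\eps(u)\le1$. Then $|Du|\le C$ and all $u_z$ are admissible. Since $0\le\varphi\le1$,
\[
\varphi(\eps z)F_{11}-\kappa F_{22}\le\varphi(\eps z)\,\mk(\sigma)-\kappa\,\nb(\sigma)+\psi_\sigma(F)
\]
for all $\sigma$ and $F$. We insert $\sigma=\omega(z)$ and $F=F_z$, multiply by $\eps^2$, and sum over $Z_\eps$. With~\eqref{sum} and Lemma~\ref{lem:scales}, this gives
\begin{equation}\label{lowS}
\int_\Omega(\varphi\,\partial_1u_1-\kappa\,\partial_2u_2)\,dx\le0.3\,\ell^2+4J_\eps(u)^2+4\eta+C\eps.
\end{equation}
If a sequence of such maps converges to $v$ in $L^1$, their gradients converge weakly$^*$. The left-hand side of~\eqref{lowS} then tends to $\int_\Omega(\varphi-\kappa\varphi_2)\,dx\ge0.43\,\ell^2$. Hence, $4\liminf J_\eps^2\ge0.09\,\ell^2$ along the sequence. As maps with $J_\eps>1$ are irrelevant for the lower bound,
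\[
\Gamma\text{-}\liminf_{k\to\infty}J_{\eps_k'}(v)\ge0.15\,\ell.
\]
This bound uses only $L^1$-convergence and no boundary conditions, so it covers all the settings in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Let $W$ be given by case (I) of Theorem~\ref{thm:real} for
\[
\psi_\sigma(F)=(F_{11}-\mk(\sigma))^++\kappa\,\nb(\sigma).
\]
We set $v=(v_1,0)$ and $H=(-\partial_1\varphi,0)$. Then $\int_\Omega H\cdot u\,dx=\int_\Omega\varphi\,\partial_1u_1\,dx$ for all $u\in W^{1,p}(\Omega;\R^2)$, and $\int_\Omega H\cdot v\,dx\ge0.45\,\ell^2$. By~\eqref{pq}, the values $\mathfrak m_\eps$ are bounded, and so are the gradients of almost minimizers in $L^p$.

\medskip\noindent\textit{Step 1: Upper bound along $(\eps_k)_k$.}
The maps $u^k=v+\eps_kw_{\omega_k}(\cdot/\eps_k)$ lie in $W_0^{1,p}(\Omega;\R^2)$ and converge uniformly to $v$. For large $k$, the first term of $\psi_{\omega_k(z)}(Dv)$ vanishes as before, and the nonempty cells have total area $\ell^2$. Theorem~\ref{thm:real}\,$(iii)$ yields
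\begin{equation}\label{upI}
\limsup_{k\to\infty}E_{\eps_k}(u^k)\le\kappa\ell^2+4\eta=0.05\,\ell^2,\qquad\text{and so}\qquad\limsup_{k\to\infty}\mathfrak m_{\eps_k}\le-0.4\,\ell^2.
\end{equation}

\medskip\noindent\textit{Step 2: Lower bound along $(\eps_k')_k$.}
Let $\eps=\eps_k'$ with $k$ large, and let $E_\eps(u)<\infty$, so that all $u_z$ are admissible. We have
\[
\varphi(\eps z)F_{11}\le\varphi(\eps z)\,\mk(\sigma)-\kappa\,\nb(\sigma)+\psi_\sigma(F).
\]
Summing as in the previous proof, we find
\begin{equation}\label{lowI}
E_\eps(u)-\int_\Omega H\cdot u\,dx\ge-0.34\,\ell^2-C\eps\|Du\|_{L^1(\Omega)}.
\end{equation}
Applied to almost minimizers, this gives $\liminf_k\mathfrak m_{\eps_k'}\ge-0.34\,\ell^2$ for both choices of $\mathcal U$. Applied to sequences of bounded energy that converge to $v$ in $L^1$, it gives $\Gamma\text{-}\liminf_kE_{\eps_k'}(v)\ge0.11\,\ell^2$. A comparison with~\eqref{upI} completes the proof.
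\end{proof}

\begin{remark}[Higher dimensions]
The failure of $\Gamma$-convergence without boundary conditions carries over to all $n,m\ge2$ and $\Omega=(-1,1)^n$. Replace $W$ by $W(y',F')+c'|F|^p$, where $y'=(y_1,y_2)$, $F'$ is the upper left $2\times2$ block of $F$, and $c'>0$. Extend $v$ and the recovery sequences constantly in the new variables and by zero in the new components. By~\eqref{pq}, their energy densities increase at most by a factor $1+Cc'$. The lower bounds follow by integrating~\eqref{lowS} or~\eqref{lowI} over the planes parallel to $e_1$ and $e_2$. For small $c'$, the strict inequalities persist.
\end{remark}

\subsection{Failure of the cell formulas}

\begin{proof}[Proof of Theorem~\ref{thm:cell}]
We apply Theorem~\ref{thm:real}, with $\eta^2$ in place of $\eta$, to the system of Example~\ref{ex:aper} and the constant functions $\psi_0=1$ and $\psi_\sigma=0$ for $\sigma\ne0$. Case (I) provides $W$, and $f$ is the square root of the integrand from case (S).

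Let $\omega$ be a tiling of $\Z^2$ without blanks. The maps $u^\eps=\eps w_\omega(\cdot/\eps)$ converge uniformly to zero, and Theorem~\ref{thm:real}\,$(iii)$ gives $J_\eps(u^\eps)\le\eta$ and $\limsup_{\eps\to0}E_\eps(u^\eps)\le\eta^2|\Omega|$ in the respective cases.

Now let $u(y)=Fy+\phi(y)$, where $\phi$ is $k\Z^2$-periodic. To bound the cell formulas from below, we may assume that $u$ has locally finite energy in case (I), and that $f(y,Du)\le1$ almost everywhere in case (S). Then $z\mapsto\sigma(u(z+\cdot))$ is a tiling of $\Z^2$. It is $k\Z^2$-periodic, because the symbol depends only on the gradient, and so it is identically blank. By Theorem~\ref{thm:real}\,$(i)$, every cell has energy at least $1-\eta^2$. Thus, $W_{\rm per}(F)\ge1-\eta^2$ and $f_{\rm per}(F)\ge\sqrt{1-\eta^2}$.
\end{proof}

\begin{remark}[Comparison with $L^r$-approximation]
Let $f$ be as in the last proof with $\eta<\frac12$, and let $(f^r)_{\rm hom}$ be the Braides--M\"uller density of $f^r$. Using $u^\eps$ in the liminf inequality for these integrals, we find
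\[
\lim_{r\to\infty}\bigl((f^r)_{\rm hom}(0)\bigr)^{1/r}\le\eta<1-\eta\le f_{\rm per}(0).
\]
The identity between the two outer quantities, which is stated for general supremands in Section~3 of the arXiv version of~\cite{DEZ}, therefore needs an additional hypothesis. (The envelope $f_\infty$ used there equals $f$ in our example, since $f^r$ is polyconvex for $r\ge2$.) The argument given for it passes to the limit in correctors with a period independent of $r$, and such a period need not exist. Our example has nonconvex sublevel sets and does not concern the level convex case treated in~\cite{DEZ}.
\end{remark}

\appendix
\section{Two elementary lemmas}

The first lemma uses the notation of Section~\ref{subsec:enc}.

\begin{lemma}\label{lem:wire}
There is $\beta\in(0,\rho/4)$ with the following property. Let $i\in\{1,2\}$, let $\theta:[0,1]\to[0,1]$ be continuous, nondecreasing and onto, and let $a:[0,1]\to\C$ be continuous with
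\[
\dist\bigl(a(s),K_i(\theta(s))\bigr)\le\beta\ \text{ for all }s,\qquad|a(0)-a_\sigma|\le\beta,\qquad|a(1)-a_\tau|\le\beta.
\]
Then $(\sigma,\tau)\in R_i$.
\end{lemma}

\begin{proof}
Let $t_0=\rho/8$. Choose $\beta<\rho/4$ such that the points $\gamma_{\sigma'\tau'}(t)$ have mutual distances greater than $2\beta$ for every $t\in[t_0,1-t_0]$. On the interval where $\theta(s)\in[t_0,1-t_0]$, continuity forces $a(s)$ to stay within distance $\beta$ of $\gamma_{\sigma'\tau'}(\theta(s))$ for one fixed pair $(\sigma',\tau')\in R_i$.

On the interval where $\theta(s)\le t_0$, the point $a(s)$ lies in the union of the disjoint open disks of radius $\rho/2$ around the elements of $K_0$, since the paths are $2$-Lipschitz. It starts in the disk around $a_\sigma$ and ends in the one around $a_{\sigma'}$. Hence, $\sigma'=\sigma$, and in the same way $\tau'=\tau$.
\end{proof}

The second lemma provides the cut-off functions that make the integrands continuous in $y$.

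\begin{lemma}\label{lem:cut}
Let $U\subset\R^2\setminus\Sigma$ be open, periodic and of full measure, and let $M\ge1$. There is a periodic function $\chi_M:\R^2\to[0,1]$, continuous on $\R^2\setminus\Sigma$, that vanishes outside $U$, equals $1$ where $\dist(\cdot,\R^2\setminus U)\ge1/M$, and satisfies
\[
\int_{Q\cap\{\chi_M<1\}}\mu\,dy\le\frac{|Q|}M
\]
for all squares $Q$ of side $r\le1/N$ centered on $\Sigma$. If this estimate is required only for $r=1/N$, then $\chi_M$ can be taken continuous on $\R^2$.
\end{lemma}

\begin{proof}
For $k\ge1$, let $L_k=\{2^{-k-1}<d\le2^{-k}\}$. By inner regularity, there is a closed periodic set $A_k\subset U\cap L_k$ with $\int_{Y\cap L_k\setminus A_k}\mu\,dy\le4^{-k-1}/M$. Let $A$ be the union of all $A_k$ and of $\{\dist(\cdot,\R^2\setminus U)\ge1/M\}$. It is contained in $U$ and relatively closed in $\R^2\setminus\Sigma$. We set $\chi_M=0$ on $\Sigma$ and
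\[
\chi_M=\frac{\dist(\cdot,\R^2\setminus U)}{\dist(\cdot,\R^2\setminus U)+\dist(\cdot,A)}\qquad\text{on }\R^2\setminus\Sigma.
\]
A square as in the statement meets only layers $L_k$ with $2^{-k}<r$, and summing over them gives the estimate. For the last claim, replace $\bigcup_kA_k$ by a single closed periodic subset of $U$ whose complement in $Y$ has $\mu$-weighted measure at most $1/(MN^2)$.
\end{proof}

\end{document}
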